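\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ipr}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Almost-equidistant sets: a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\bR^d$ is \emph{almost equidistant} if each of its triples contains two points
at distance~$1$. Balko, P\'or, Scheucher, Swanepoel, and Valtr proved that such a set has
$O(d^{3/2})$ points, and Kupavskii, Mustafa, and Swanepoel lowered the exponent to $4/3$.

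We give a one-page, self-contained proof of the bound $(3+o(1))d^{4/3}$, which contains both
results. It combines the usual trace bound for the rank of a matrix with the evaluation of a
quadratic form at a single vector.
\end{abstract}

\section{Introduction and our results}

Call a set $V\subset\bR^d$ \emph{almost equidistant} if every three distinct points of $V$
include a pair at Euclidean distance $1$, and write $f(d)$ for the largest possible size of
such a set. Two disjoint regular simplices with unit edges form an example, so
$f(d)\ge 2d+2$.

Rosenfeld~\cite{Rosenfeld} proved that at most $2d$ points are possible if $V$ lies on a
sphere of radius $1/\sqrt2$, and shorter proofs were found by Pudl\'ak~\cite{Pudlak} and
Deaett~\cite{Deaett}. For arbitrary $V$, Balko, P\'or, Scheucher, Swanepoel, and
Valtr~\cite[Theorem~6]{BPSSV} obtained $f(d)=O(d^{3/2})$. Polyanskii~\cite{Pol1} reduced the
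exponent to $13/9$ and conjectured that $f(d)=O(d)$. The best bound we know of is
$O(d^{4/3})$. It is due to Kupavskii, Mustafa, and Swanepoel~\cite{KMS}, with a second proof
by Polyanskii~\cite{Pol2}.

\subsection{Our result}

We reprove the upper bound of~\cite{BPSSV} in the following stronger form.

\begin{theorem}\label{thm:main}
For every positive integer $d$, an almost-equidistant set in $\bR^d$ has at most
\[
3\left((d+2)^{2/3}+(d+2)^{1/3}\right)^2
\]
points. In particular, $f(d)=O(d^{4/3})$, and hence $f(d)=O(d^{3/2})$.
\end{theorem}

The explicit estimate $f(d)\le 4(d^{3/2}+\sqrt d)$ from~\cite{BPSSV} is recovered as well.
For $d\ge25$, the bound in Theorem~\ref{thm:main} is at most
$\frac{16}{3}(d+2)^{4/3}\le\frac{432}{125}d^{3/2}$. For $d<25$, the elementary Ramsey bound
$f(d)<R(d+2,3)\le\binom{d+3}{2}$ is already smaller than that estimate.

\subsection{Earlier proofs}

The arguments in~\cite{BPSSV} and~\cite{KMS} fix a unit simplex in $V$ and split $V$
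according to how many vertices of the simplex are at unit distance from a point. One part is
bounded by counting. The other is shown to lie on or near a sphere, after which a Bessel-type
estimate and a rank inequality apply. The argument in~\cite{Pol2} uses centroids of simplices
to confine a large set $V$ to a ball of radius $1/\sqrt2+O(d^{-2/3})$. It then needs a separate
theorem for sets in such balls, which rests on Weyl's inequality, the trace of the cube of a
matrix, and a convexity lemma. Our proof has no partition of $V$, no computation with simplices
or spheres, and no estimate of an individual eigenvalue.

Several ingredients are borrowed, and Lemma~\ref{lem:matrix} collects known facts. The matrix
we use and the bound on its rank appear in~\cite{Pol1}, and its positivity on vectors with zero
sum is classical~\cite{Schoenberg}. The combination of the trace bound for the rank with
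Bessel's inequality comes from Deaett~\cite{Deaett} and was adapted in~\cite{BPSSV,KMS}.
Centring at the centroid and controlling the error by row sums is an idea
from~\cite[Section~6]{Pol2}, which is the closest earlier argument. Our contribution is
Lemma~\ref{lem:vector}, in which one test vector does both the Bessel step and the centring.
Both of the resulting terms are linear in the largest row norm of the matrix, so this unknown
quantity cancels.

Throughout, $\norm{x}$ is the Euclidean norm and $\norm{x}_1=\sum_j|x_j|$. The standard basis
of $\bR^n$ is $e_1,\dots,e_n$, and $\one$ is the all-ones vector. Section~\ref{sec:high}
contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:general}, which the proof does
not need, treats sets without large unit simplices and comments on the exponent.

\section{High dimensions}\label{sec:high}

It is enough to bound the size of a finite, non-empty almost-equidistant set
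$V=\{v_1,\dots,v_n\}\subset\bR^d$. Put $D:=d+2$ and define the symmetric $n\times n$ matrices
\[
M:=\bigl[\,1-\norm{v_i-v_j}^2\,\bigr]\qquad\text{and}\qquad A=[a_{i,j}]:=M-I.
\]
The diagonal of $A$ is zero, and for $i\ne j$ we have $a_{i,j}=0$ exactly when
$\norm{v_i-v_j}=1$. Let
\[
N_i:=\{j : a_{i,j}\neq0\}\qquad\text{and}\qquad \ell:=\max_i\norm{Ae_i}.
\]
We bound $n$ in two ways, one for small $\ell$ and one for large $\ell$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:matrix}
The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] If $x\in\bR^n$ and $\sum_j x_j=0$, then $x^\top Mx\ge0$.
\item[\textup{(ii)}] For every $i$, we have $a_{p,q}=0$ for all $p,q\in N_i$, and $|N_i|\le D$.
\item[\textup{(iii)}] $n\le D(1+\ell^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $M$ is $2\ipr{v_i}{v_j}+(1-\norm{v_i}^2)-\norm{v_j}^2$. The three terms
define matrices of rank at most $d$, $1$, and $1$, so $\rank M\le D$. If $\sum_j x_j=0$, the last
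two terms contribute nothing to $x^\top Mx$, which therefore equals
$2\lVert\sum_j x_jv_j\rVert^2$. This gives~(i).

If $p,q\in N_i$ are distinct, then the unit distance in the triple $v_i,v_p,v_q$ must be between
$v_p$ and $v_q$, so $a_{p,q}=0$. Thus $N_i$ indexes an identity submatrix of $M$, and
$|N_i|\le\rank M\le D$. This gives~(ii).

Finally, the Cauchy--Schwarz inequality for the at most $D$ non-zero eigenvalues of $M$ yields
$n^2=(\tr M)^2\le D\tr(M^2)\le Dn(1+\ell^2)$, which is~(iii).
\end{proof}

A long row of $A$ produces a vector on which the form $M$ is negative. If $n$ were too large,
the form would stay negative after we subtract the mean of this vector, contrary to~(i). The
next lemma makes this precise.

\begin{lemma}\label{lem:vector}
Suppose that $|N_j|\le k$ for all $j$. If $t>0$ and $\ell\ge t+1/t$, then
\[
n\le \frac{3\sqrt k\,(\sqrt k+t)^2}{t}.
\]
\end{lemma}

\begin{proof}
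Choose $i$ with $\norm{Ae_i}=\ell$. The unit vector $b:=Ae_i/\ell$ is supported on $N_i$, so
$b_i=0$, and $b^\top Ab=0$ by Lemma~\ref{lem:matrix}(ii). Also $b^\top Ae_i=\ell$ and
$a_{i,i}=0$. Hence $y:=b-te_i$ satisfies
\[
y^\top Ay=-2t\ell,\qquad \norm{y}^2=1+t^2\le t\ell,\qquad \norm{y}_1\le\sqrt k+t .
\]
Let $\mu:=\frac1n\sum_j y_j$ and $x:=y-\mu\one$. Then $\sum_j x_j=0$, $\norm{x}\le\norm{y}$,
and $|\mu|\le\norm{y}_1/n$. Each row of $A$ has norm at most $\ell$ and at most $k$ non-zero
entries, so each coordinate of $A\one$ has absolute value at most $\sqrt k\,\ell$. By
Lemma~\ref{lem:matrix}(i),
\begin{align*}
0\le x^\top Mx
&=\norm{x}^2+y^\top Ay-2\mu\,y^\top A\one+\mu^2\,\one^\top A\one\\
&\le t\ell-2t\ell+\bigl(2|\mu|\norm{y}_1+\mu^2n\bigr)\sqrt k\,\ell\\
&\le \ell\left(-t+\frac{3\sqrt k\,(\sqrt k+t)^2}{n}\right).
\end{align*}
Since $\ell>0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

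Take $t:=D^{1/6}$. If $\ell<t+1/t$, then Lemma~\ref{lem:matrix}(iii) gives
\[
n\le D\bigl(1+(t+1/t)^2\bigr)\le 3D(t+1/t)^2 .
\]
If $\ell\ge t+1/t$, then Lemma~\ref{lem:vector} applies with $k=D=t^6$, by
Lemma~\ref{lem:matrix}(ii), and gives
\[
n\le 3t^2(t^3+t)^2=3D(t+1/t)^2 .
\]
In both cases $n\le 3D(t+1/t)^2=3(D^{2/3}+D^{1/3})^2$. \qed

\section{A more general setting}\label{sec:general}

A different choice of $t$ takes the size of the largest unit simplex in $V$ into account. If
this size is $k$ and $k>d^{2/3}$, the proof in~\cite{KMS} gives $|V|=O(k^{2/3}d^{2/3})$. The
following bound is smaller when $k=o(d)$, and it is linear in $d$ when $k=O(d^{2/3})$.

\begin{proposition}
If an almost-equidistant set $V\subset\bR^d$ has no $k+1$ points that are pairwise at unit
distance, then $|V|\le 12\max\{d+2,\;k(d+2)^{1/3}\}$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:high}. The points indexed by $N_j$ are pairwise at
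unit distance, so $|N_j|\le k$ for all $j$. Let $t:=\max\{1,\sqrt k/D^{1/3}\}$. Then
$1\le t\le\sqrt k$ and $k^{3/2}\le Dt^3$. If $\ell<2t$, then $n\le5Dt^2$ by
Lemma~\ref{lem:matrix}(iii). Otherwise $\ell\ge t+1/t$, and Lemma~\ref{lem:vector} gives
$n\le12k^{3/2}/t\le12Dt^2$. It remains to note that $Dt^2=\max\{D,kD^{1/3}\}$.
\end{proof}

We close with a remark on the exponent, in the spirit of the link with triangle-free graphs
in~\cite[Section~7]{Pol2}. Suppose that there is a strongly regular graph with parameters
\[
\bigl(r^2(r+3)^2,\;d,\;0,\;r(r+1)\bigr),\qquad\text{where } d=r(r^2+3r+1).
\]
The Clebsch graph and the Higman--Sims graph are the cases $r=1$ and $r=2$; see~\cite{BvM}.
The least eigenvalue $-r(r+2)$ has multiplicity $d$. Projecting the standard basis onto its
eigenspace gives $r^2(r+3)^2$ distinct points in $\bR^d$, with all non-adjacent pairs at the
same distance. As the graph is triangle-free, a scaled copy of this set is almost equidistant,
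and it has $(1+o(1))d^{4/3}$ points as $r\to\infty$. A bound $f(d)=o(d^{4/3})$ would therefore
exclude these graphs for all large $r$, which to our knowledge is an open problem.

\end{document}
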